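\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\defi}[1]{{\upshape\sffamily #1}}
\newcommand{\g}{\mathfrak g}
\newcommand{\p}{\mathfrak p}
\newcommand{\bb}{\mathfrak b}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bS}{\mathbb S}
\newcommand{\HH}{\mathscr H}
\newcommand{\CC}{\mathscr C}
\newcommand{\PP}{\mathscr P}
\newcommand{\GC}{\mathscr{GC}}
\newcommand{\DB}{\underline{\Omega}}
\newcommand{\IC}{\operatorname{IC}}
\newcommand{\Gr}{\operatorname{Gr}}
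\newcommand{\DR}{\operatorname{DR}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}

\title{Du Bois complexes of determinantal varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all cohomology sheaves of the Du Bois complexes and the
intersection Du Bois complexes of generic determinantal varieties, as
representations of the group of row and column operations. The formulas hold
for all sizes and ranks. They are positive sums of characters of simple
$\mathfrak{gl}(m|n)$-modules, with multiplicities read off from cup diagrams.
As an application, we find the exact shape of both cohomology tables,
completing a calculation begun by Kim--Perlman--Raychaudhury.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
In the Hodge theory of a singular complex variety $Z$, the sheaves of
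$p$-forms are replaced by the Du Bois complexes $\DB^p_Z$ \cite{DuBois}. The
intersection Du Bois complexes $I\DB^p_Z$ play the same role for intersection
cohomology. Vanishing of the sheaves $\HH^q(\DB^p_Z)$ for $q>0$ and small $p$
is the basis of the theory of higher Du Bois singularities
\cite{MOPW,JKSY,SVV}. Much less is known about these sheaves in the range
where they do not vanish.

Let $X$ be the space of $m\times n$ complex matrices with $m\geq n$. Let
$Z_k\subseteq X$ be the variety of matrices of rank at most $k$, which has
dimension
\[
d_k=k(m+n-k).
\]
Kim--Perlman--Raychaudhury \cite{KPR} recently studied the cohomology table of
$\DB^p_{Z_k}$, in connection with a question raised at the 2024 AIM workshop
on higher Du Bois and higher rational singularities. They proved that
$\DB^p_{Z_k}$ is a sheaf if $p\leq2$ or $k=1$, and that
$\HH^1(\DB^3_{Z_k})\neq0$ for $2\leq k<n$. They also calculated
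$\HH^q(I\DB^p_{Z_k})$ for $p\leq2$, decided when it is nonzero for $p=q$, and
found regions of both tables that vanish.

We calculate $\HH^q(\DB^p_{Z_k})$ and $\HH^q(I\DB^p_{Z_k})$, as
representations of $\mathrm{GL}_m\times\mathrm{GL}_n$, for all $p$, $q$, $k$,
$m$ and $n$. The formulas are stated in Theorem~\ref{thm:formula}. They have
no signs, so they decide which entries of the tables are nonzero.

\begin{thmx}\label{thm:table}
Let $1\leq k<n\leq m$.
\begin{enumerate}
\item We have $\HH^q(I\DB^p_{Z_k})\neq0$ if and only if
\[
0\leq q\leq k(n-k)\qquad\text{and}\qquad
0\leq p-q\leq d_{k-\lceil q/(n-k)\rceil}.
\]
\item For $q\geq1$, we have $\HH^q(\DB^p_{Z_k})\neq0$ if and only if there are
integers $1\leq c\leq n-k$ and $0\leq r\leq e\leq k-1$ such that
\[
\binom{r+2}{2}-1\leq q\leq(c+r)e-\binom r2,\qquad
2c+r\leq p-q\leq d_{k-e}-2e+r.
\]
\end{enumerate}
\end{thmx}

\noindent In particular, the higher cohomology of $\DB^p_{Z_k}$ lies in degrees
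$q\leq p-2$. The largest degree that occurs for some $p$ is
$(k-1)(n-k)+\binom k2$.

The proof starts from an action of the Lie superalgebra $\mathfrak{gl}(m|n)$ on
the de Rham complex of any $\mathscr D_X$-module. The analogous action on
Koszul complexes is familiar from the study of determinantal syzygies
\cite{AW,RW19,Huang}. By Perlman--Raicu's description of the Hodge filtration
\cite{PR}, the sum of the complexes $I\DB^p_{Z_k}$ is then a complex of Kac
modules. We control its differential with the translation functor argument that
Perlman uses for parabolic Verma modules in \cite[Theorem 3.1]{PerHerm}.

The main difficulty is the passage from $I\DB^p$ to $\DB^p$. The composition
factors of the constant Hodge module of $Z_k$ are known, but the resulting
spectral sequence does not degenerate. We represent this module by a
Grothendieck--Cousin complex \cite{Kempf,PerSch}, on whose graded de Rham
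complex a parabolic subalgebra of $\mathfrak{gl}(m|n)$ still acts. A vanishing
theorem for extensions over this subalgebra shows that simple modules indexed
by partitions with exactly $n$ nonzero parts never cancel. The other
multiplicities are obtained by changing the size of the matrices.

\subsection*{Organization}
The character formulas are stated in Section~\ref{sec:statement}, and
Section~\ref{sec:prelim} recalls what we need about Hodge modules and Kac
modules. We treat the intersection Du Bois complexes in Section~\ref{sec:IC}
and the Du Bois complexes in Section~\ref{sec:DB}. Theorem~\ref{thm:table} is
deduced in Section~\ref{sec:tables}.

\subsection{The character formulas}\label{sec:statement}
Let $\dim V_1=m$ and $\dim V_2=n$. Put $W=V_1\otimes V_2$, $X=W^*$ and
$G=\mathrm{GL}(V_1)\times\mathrm{GL}(V_2)$. We identify quasi-coherent sheaves
on $X$ with their global sections, and write $[E]$ for the character of a
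representation $E$.

Let $\mu=(\mu_1\geq\cdots\geq\mu_n)\in\Z^n$ be a dominant weight. Its
\defi{marks} are the integers $\mu_i+n-i$. Going through the marks from left to
right, join each one by a \defi{cup} to the nearest integer on its left that is
neither marked nor already used. Cups do not cross, and every integer between
the ends of a cup is an end of a cup that it encloses. The length $|\kappa|$ of
a cup $\kappa$ is the distance between its ends. For a set $J$ of cups, we
write $\|J\|$ for its total length, and $\mu^J$ for the weight obtained by
moving the mark of each cup in $J$ to the left end of that cup.

Now let $\lambda\in\Z^n$ be a partition, with $\ell(\lambda)$ nonzero parts. A
cup is \defi{inner} if its left end is nonnegative, and \defi{outer} otherwise.
The outer cups are nested, with left ends $-1,\ldots,-h$ for some $h\geq0$. Let
$w_a$ be the number of inner cups enclosed by the cup with left end $-a$. Set
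\[
w^{(n)}(\lambda)=(w_1,\ldots,w_h),\qquad
R_\lambda(u)=\prod_{\kappa\text{ inner}}\big(1+u^{|\kappa|}\big).
\]
Appending a zero part to $\lambda$ translates the inner cups by one and creates
the outer cup $(-1,0)$. Thus $R_\lambda$ does not depend on $n$. If we put
$w(\lambda)=w^{(\ell(\lambda))}(\lambda)$, then
\[
w^{(n)}(\lambda)=\big(0^{\,n-\ell(\lambda)},w(\lambda)\big).
\]
All entries of $w(\lambda)$ are positive, because $0$ is unmarked when
$n=\ell(\lambda)$. For instance, the cup diagram of $\lambda=(5,5,2,2,1,1)$ is
\begin{center}
\begin{tikzpicture}[x=.75cm,y=.75cm]
\draw[gray] (-2.6,0)--(10.6,0);
\draw[dashed] (-.5,.7)--(-.5,-1.7);
\foreach \a/\b/\h in {0/1/.5,-1/2/1.1,3/4/.5,-2/5/2,8/9/.5,7/10/1.1}
  \draw[thick] (\a,0) .. controls (\a,-\h) and (\b,-\h) .. (\b,0);
\foreach \x in {-2,...,10}
  {\draw[fill=white] (\x,0) circle (.09);
   \node[above] at (\x,.1) {\scriptsize $\x$};}
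\foreach \x in {1,2,4,5,9,10} \fill (\x,0) circle (.1);
\end{tikzpicture}
\end{center}
so that $w(\lambda)=(1,2)$ and $R_\lambda(u)=(1+u)^3(1+u^3)$.

For a sequence $w=(w_1,\ldots,w_h)$ and $A\subseteq\{1,\ldots,h\}$, put
\[
w_A=\sum_{a\in A}w_a,\qquad f(A)=\sum_{a\in A}a-\binom{|A|+1}{2},
\]
and define
\begin{equation}\label{eq:Phi}
\Phi_b(w)=\sum_{|A|=b}u^{2w_A}(uv)^{f(A)}.
\end{equation}
If $w=0$, this is the Gaussian binomial coefficient $\binom hb_{uv}$.

Finally, let $L_\lambda$ be the simple quotient of the Kac module
$K_\lambda=\bigwedge W\otimes\bS_\lambda V_1\otimes\bS_\lambda V_2$ of
$\mathfrak{gl}(m|n)$ (see Section~\ref{sec:Kac}). Both are graded by exterior
degree, and $L^0_\lambda=\bS_\lambda V_1\otimes\bS_\lambda V_2$. We write
$[L_\lambda]_u=\sum_j[L^j_\lambda]u^j$, and similarly for $K_\lambda$. These
characters are determined by the unitriangular relations
\begin{equation}\label{eq:triangular}
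[K_\mu]_u=\sum_{\lambda^I=\mu}u^{\|I\|}[L_\lambda]_u.
\end{equation}
Here $\mu$ and $\lambda$ are partitions with at most $n$ parts, and $I$ is a
set of inner cups of $\lambda$. A closed formula for $[L_\lambda]$ is given in
\cite{SZ}.

\begin{thmx}\label{thm:formula}
Let $0\leq k<n\leq m$. Then
\begin{align}
\sum_{p,q}\big[\HH^q(I\DB^p_{Z_k})\big]u^pv^q
&=\sum_{\ell(\lambda)\leq n}[L_\lambda]_u\,R_\lambda(u)\,
\Phi_{n-k}\big(w^{(n)}(\lambda)\big),\label{eq:mainIC}\\
\sum_{p,q}\big[\HH^q(\DB^p_{Z_k})\big]u^pv^q
&=\sum_{\ell(\lambda)\leq n}[L_\lambda]_u\,R_\lambda(u)\,
Q_{\lambda,k}(u,v),\label{eq:mainDB}
\end{align}
where $Q_{\lambda,k}=1$ if $\ell(\lambda)\leq k$, and
\begin{equation}\label{eq:Q}
Q_{\lambda,k}=\sum_{r\geq0}v^r(uv)^{\binom{r+1}{2}}
\binom{c+r-1}{r}_{uv}\Phi_{c+r}\big(w(\lambda)\big)
\qquad\text{if }\ell(\lambda)=k+c>k.
\end{equation}
\end{thmx}

Since $Z_k$ has rational singularities, $\HH^0(\DB^p_{Z_k})$ is the sheaf of
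reflexive $p$-forms \cite{KS}. Setting $v=0$ in \eqref{eq:mainDB} therefore
gives the characters of all of these sheaves.

\begin{example}
The terms of \eqref{eq:mainIC} with $p=q$ come from $L^0_\lambda$ and the sets
$A$ with $w_A=0$. For $p=q=1$ we must have $A=\{1,\ldots,n-k-1,n-k+1\}$, and
$w_A=0$ means $\ell(\lambda)\leq k-1$. We obtain the character of
$\C[Z_{k-1}]$, in agreement with \cite[(1.4)]{KPR}.
\hfill$\diamond$
\end{example}

\begin{example}
Let $1\leq q\leq k-1$. A term of \eqref{eq:mainDB} with $p=q+2$ has $c=1$,
$r=0$, $A=\{q+1\}$ and $w_{q+1}=1$. The last condition says that the last
$q+2$ nonzero parts of $\lambda$ are equal to one. Hence
\[
\HH^q\big(\DB^{q+2}_{Z_k}\big)\cong
\bigoplus_{\ell(\lambda)=k+1,\ \lambda_{k-q}=1}
\bS_\lambda V_1\otimes\bS_\lambda V_2 .
\]
For the $3\times3$ determinant, only $\lambda=(1,1,1)$ contributes higher
cohomology. Here $L_\lambda$ is one-dimensional and
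$R_\lambda Q_{\lambda,2}=(1+u)(u^2+u^3v+u^5v^2)$. Thus the higher cohomology
is $\det V_1\otimes\det V_2$ for $(p,q)=(3,1),(4,1),(5,2),(6,2)$, and is zero
otherwise.
\hfill$\diamond$
\end{example}

\section{Preliminaries}\label{sec:prelim}

\subsection{Mixed Hodge modules}
Put $N=mn$. We use mixed Hodge modules on $X$ \cite{Saito90}, with underlying
left $\mathscr D_X$-modules. The filtration $F_\bullet$ on $\IC^H_Z$ starts in
level $N-\dim Z$, and $F_l(M(-t))=F_{l+t}M$. The functor $\Gr^F$ is exact. The
complex $\Gr^F_{-p}\DR(M)$ has $\Omega^j_X\otimes\Gr^F_{j-p}M$ in degree $j-N$.
We collect these complexes into
\[
\CC(M)=\bigoplus_p\Gr^F_{-p}\DR(M)[p]={\textstyle\bigwedge} W\otimes\Gr^FM .
\]
Writing $q$ for the cohomological degree,
\begin{equation}\label{eq:bidegree}
{\textstyle\bigwedge^j}W\otimes\Gr^F_lM\quad\text{has bidegree}\quad
(p,q)=(j-l,\ l-N).
\end{equation}
We extend $\CC$ to complexes by taking total complexes. Replacing $M$ by
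$M(-t)[-2t-r]$ adds $(t,t+r)$ to all bidegrees. For an irreducible closed
subvariety $Z\subseteq X$, there are canonical isomorphisms
\begin{equation}\label{eq:Saito}
\CC(\Q^H_Z)\cong\bigoplus_p\DB^p_Z,\qquad
\CC\big(\IC^H_Z[-\dim Z]\big)\cong\bigoplus_pI\DB^p_Z.
\end{equation}
The first is \cite[Theorem 0.2]{Saito00}, and the second is the definition of
$I\DB^p_Z$.

\subsection{Hodge modules on spaces of matrices}
Let $\mu\in\Z^n$ be dominant. Let $s=s(\mu)$ be the number of nonnegative marks
of $\mu$. If $\{-a\mid a\in A\}$ is the set of negative marks, put
$f(\mu)=f(A)$. Define
\[
E_\mu=\bS_{(\mu_1,\ldots,\mu_s,(s-n)^{m-n},\mu_{s+1},\ldots,\mu_n)}V_1\otimes
\bS_{(\mu_1,\ldots,\mu_s,\mu_{s+1}-m+n,\ldots,\mu_n-m+n)}V_2 .
\]
The \defi{degree} of a weight vector is its eigenvalue under the identity of
$\mathfrak{gl}(V_1)$. Thus $\deg E_\mu=|\mu|-(m-n)(n-s)$. If $m=n$, or if $\mu$
is a partition, then $E_\mu=\bS_\mu V_1\otimes\bS_\mu V_2$.

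Write $\IC_s=\IC^H_{Z_s}$ for $0\leq s\leq n$. By \cite{Raicu}, the underlying
$\mathscr D_X$-module is the sum of the $E_\mu$ with $s(\mu)=s$. By \cite{PR},
the Hodge filtration is $G$-stable and
\begin{equation}\label{eq:PR}
\Gr^F_{N-d_s+f}\IC_s=\bigoplus_{s(\mu)=s,\ f(\mu)=f}E_\mu .
\end{equation}

\begin{lemma}\label{lem:factors}
Suppose $m=n=k+c$ with $c\geq1$. The composition factors of the cohomology
modules of $\Q^H_{Z_k}$, each placed in its cohomological degree, are the
objects
\[
\IC_{k-r}(-t)[-d_{k-r}-2t-r],\qquad 0\leq r\leq k.
\]
The multiplicity of this object is the coefficient of $z^t$ in
$z^{\binom{r+1}{2}}\binom{c+r-1}{r}_z$.
\end{lemma}

\begin{proof}
By \cite[Main Theorem]{RW16}, the multiplicity of the $\mathscr D_X$-module
$\IC_{k-r}$ in the local cohomology $\HH^j_{Z_k}(\mathscr O_X)$ is the
coefficient of $z^j$ in $z^{c^2}\binom{c+r-1}{r}_{z^2}$. By \cite{PerDet} (see
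also \cite{PerSch}), each such factor is a Tate twist of $\IC_{k-r}$ of weight
$N+j+r$. By duality it gives a factor of $\HH^{N-j}(\Q^H_{Z_k})$ of weight
$N-j-r$. The Gaussian binomial coefficient is palindromic of degree $r(c-1)$,
so we may index these factors by $j=c^2+2(r(c-1)-i)$, with multiplicity the
coefficient of $z^i$ in $\binom{c+r-1}{r}_z$. Put $t=i+\binom{r+1}{2}$. Since
$d_{k-r}=N-(c+r)^2$, we get $N-j=d_{k-r}+2t+r$, and the weight is
$d_{k-r}+2t$.
\end{proof}

\subsection{Kac modules and translation functors}\label{sec:Kac}
Write $\g=\mathfrak{gl}(m|n)=W^*\oplus\g_0\oplus W$, where
$\g_0=\operatorname{Lie}(G)$ and the odd parts $W$, $W^*$ are abelian. Let
$\alpha_{ab}\in\mathfrak{gl}(V_1)$ and $\beta_{ij}\in\mathfrak{gl}(V_2)$ be the
matrix units. For the dual standard bases $\theta_{ai}\in W$ and
$\eta_{ai}\in W^*$, we have
\begin{equation}\label{eq:bracket}
[\theta_{ai},\eta_{bj}]=\delta_{ij}\alpha_{ab}-\delta_{ab}\beta_{ij}.
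\end{equation}
We regard $\g$-modules as modules over the associative algebra $U(\g)$, and
ignore parity. For a $\g_0$-module $E$, let $W^*$ act by zero and put
\[
K(E)=U(\g)\otimes_{U(\g_0\oplus W^*)}E={\textstyle\bigwedge} W\otimes E.
\]
If $E$ is an irreducible representation of $G$, then $K(E)$ is a \defi{Kac
module}. It has a unique simple quotient, and its endomorphisms are scalars.
We write $K_\mu=K(E_\mu)$, with simple quotient $L_\mu$. We write $P_\mu$ for
the projective cover of $L_\mu$ among finite-dimensional $\g$-modules on which
$\g_0$ integrates to $G$.

We use the following facts from \cite{Brundan} and \cite[Section 2]{BS}. Up to
reflection, the weight diagrams of \cite{BS} are obtained from ours by
inserting $m-n$ core symbols between $-1$ and $0$.
\begin{enumerate}
\item[(K1)] We have $[K_\mu:L_\tau]=1$ if $\mu=\tau^J$ for a set $J$ of cups of
$\tau$, and $[K_\mu:L_\tau]=0$ otherwise. There are no other composition
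factors.
\item[(K2)] For each $x<0$ there is an exact translation functor $T$ such that
$TL_\tau\neq0$ if and only if $(x-1,x)$ is a cup of $\tau$. If $\mu'$ is
obtained from $\mu$ by moving a mark from $x$ to $x-1$, then $TK_\mu$ and
$TK_{\mu'}$ are isomorphic Kac modules.
\item[(K3)] The module $P_\tau$ has socle $L_\tau$. It has a filtration whose
quotients are the $K_{\tau^J}$, each occurring once.
\end{enumerate}
The relations \eqref{eq:triangular} are the case of (K1) in which $\mu$ is a
partition.

\subsection{The Grothendieck--Cousin complex}
Let $x_{ai}$ be the coordinates on $X$. Every $\mathscr D_X$-module is a
$\g_0$-module through
\begin{equation}\label{eq:vectorfields}
\alpha_{ab}\longmapsto\sum_ix_{ai}\partial_{bi},\qquad
\beta_{ij}\longmapsto\sum_ax_{ai}\partial_{aj}.
\end{equation}
Let $B\subseteq G$ be the Borel subgroup whose Lie algebra $\bb$ is spanned by
the $\alpha_{ab}$ with $a\geq b$ and the $\beta_{ij}$ with $i\geq j$. We call a
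mixed Hodge module \defi{admissible} if the action of $\bb$ integrates to a
rational action of $B$ that preserves $F_\bullet$. Subquotients of admissible
modules are admissible. The next lemma is a dual form of the Hodge-theoretic
Grothendieck--Cousin complex of \cite[Theorem 3.1]{PerSch}.

\begin{lemma}\label{lem:cousin}
The object $\Q^H_{Z_k}$ is represented by a bounded complex $\GC^\bullet$ of
admissible modules, in nonnegative degrees. The resulting action of $B$ on
$\HH^q(\DB^p_{Z_k})$ is the natural one.
\end{lemma}

\begin{proof}
The group $B$ has finitely many orbits on $X$, and they are affine because $B$
is solvable. Let $j_i:O_i\to X$ be the inclusion of the union of the
$i$-dimensional orbits in $Z_k$. Then $\GC^i=j_{i!}\Q^H_{O_i}[i]$ is a mixed
Hodge module. Its underlying $\mathscr D_X$-module is $B$-equivariant. Each
element of $B$ acts through an isomorphism of mixed Hodge modules, and so
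preserves $F_\bullet$. Thus $\GC^i$ is admissible.

The closed sets $Y_i=O_0\cup\cdots\cup O_i$ give triangles
\[
\GC^i[-i]\longrightarrow\Q^H_{Y_i}\longrightarrow\Q^H_{Y_{i-1}}
\longrightarrow\GC^i[1-i].
\]
Suppose that $\Q^H_{Y_{i-1}}$ is represented by
$\GC^0\to\cdots\to\GC^{i-1}$. The last morphism is determined by a map from the
top cohomology of this complex to $\GC^i$, so it is a map of complexes. Hence
$\Q^H_{Y_i}$ is represented by $\GC^0\to\cdots\to\GC^i$, and we conclude by
induction. Finally, each $b\in B$ induces an isomorphism
$b^*\Q^H_{Z_k}\cong\Q^H_{Z_k}$ that is the tautological one on the dense orbit.
Since $\operatorname{End}(\Q^H_{Z_k})=\Q$, it is the tautological one
everywhere.
\end{proof}

\section{The intersection Du Bois complex}\label{sec:IC}

In this section we realize $\CC(\IC_s)$ as a complex of Kac modules and prove
\eqref{eq:mainIC}.

\subsection{The action on the de Rham complex}
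Put $\eta=\eta_{11}$. The line $\C\eta$ is $\bb$-stable, and
$[W,\eta]\subseteq\bb$ by \eqref{eq:bracket}. Therefore
\[
\p=\C\eta\oplus\bb\oplus W
\]
is a subalgebra of $\g$. Let $\PP$ be the category of $U(\p)$-modules on which
$\bb$ integrates to a rational action of $B$.

\begin{lemma}\label{lem:action}
If $M$ is admissible, then $\CC(M)$ is a complex in $\PP$, functorially in $M$.
If $F_\bullet M$ is also $\g_0$-stable, then $\CC(M)=K(\Gr^FM)$ is a complex of
$\g$-modules.
\end{lemma}

\begin{proof}
The map $M\to K(M)$ given by $y\mapsto\sum\theta_{ai}\otimes\partial_{ai}y$ is
$\g_0$-linear. By \eqref{eq:bracket} and \eqref{eq:vectorfields}, applying
$\eta_{bj}$ to the image of $y$ gives
\[
\sum_a\alpha_{ab}\partial_{aj}y-\sum_i\beta_{ij}\partial_{bi}y
=\sum_{a,i}x_{ai}\big(\partial_{bi}\partial_{aj}-\partial_{aj}\partial_{bi}\big)y=0.
\]
Thus the map extends to a $U(\g)$-linear endomorphism of $K(M)$. Under
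$\theta_{ai}\mapsto dx_{ai}$, this endomorphism is the de Rham differential, up
to a sign in each exterior degree. Since $[W,\eta]\subseteq\bb$, the subspace
$\bigwedge W\otimes F_lM$ is $\p$-stable whenever $F_lM$ is $\bb$-stable. It is
$\g$-stable whenever $F_lM$ is $\g_0$-stable.
\end{proof}

The action of $\p$ changes the index $p$, so we use a different decomposition
of $\CC(M)$. For $\gamma\in\Z$, let
\[
\CC_\gamma(M)=\bigoplus_l{\textstyle\bigwedge} W\otimes(\Gr^F_lM)_{\gamma-l},
\]
where the last subscript is the degree. Then
$\CC(M)=\bigoplus_\gamma\CC_\gamma(M)$ as complexes in $\PP$. By
\eqref{eq:bidegree}, a vector of degree $i$ in $\CC_\gamma(M)$ has
$p=i-\gamma$. We say that a composition factor $L_\lambda$ in cohomological
degree $q$ of $\CC_\gamma$ has \defi{bidegree} $(|\lambda|-\gamma,q)$. A factor
of bidegree $(p,q)$ contributes $u^pv^q[L_\lambda]_u$ to the character.

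\subsection{Adjacent maps}
By \eqref{eq:PR}, each term of $\CC_\gamma(\IC_s)$ is a finite sum of Kac
modules $K_\mu$ with $s(\mu)=s$. By \eqref{eq:PR} and Pieri's rule, a component
\[
\delta_{\mu,\mu'}:K_\mu\longrightarrow K_{\mu'}
\]
of the differential is zero unless $\mu'$ is obtained from $\mu$ by moving a
negative mark one step to the left.

\begin{lemma}\label{lem:adjacent}
Suppose that $\mu'$ is obtained from $\mu$ by moving a mark from $x<0$ to
$x-1$. If $(x-1,x)$ is a cup of $\tau$, then $L_\tau$ occurs in neither the
kernel nor the cokernel of $\delta_{\mu,\mu'}$.
\end{lemma}

\begin{proof}
We first show that $\delta=\delta_{\mu,\mu'}$ is nonzero. Let $M$ be the
$\mathscr D_X$-module underlying $\IC_s$. Consider the $G$-linear maps
\[
M\otimes V_2^*\xrightarrow{\ \varphi\ }M\otimes V_1
\xrightarrow{\ \psi\ }M\otimes V_2^*,
\]
where $\varphi(y\otimes e_j^*)=\sum_a\partial_{aj}y\otimes e_a$ and
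$\psi(y\otimes e_a)=\sum_ix_{ai}y\otimes e_i^*$. Their composition is
$-\sum\beta_{ij}\otimes\beta_{ji}$. Let $\nu$ be the highest weight of $E_\mu$
for $\mathrm{GL}(V_2)$, and let $i$ be the index with $x=\mu_i+n-i$. Comparing
eigenvalues of the Casimir element shows that $\psi\varphi$ acts on the
$\bS_{\nu-\epsilon_i}V_2$-isotypic part of $E_\mu\otimes V_2^*$ by
\[
\nu_i+n-i=x-(m-n)\neq0.
\]
So $\varphi$ is nonzero on this part. Its image lies in $E_{\mu'}\otimes V_1$,
since the summands of $M$ have distinct highest weights for $\mathrm{GL}(V_2)$.
Hence $\delta\neq0$.

The rest follows the proof of \cite[Theorem 3.1]{PerHerm}. Let $T$ be as in
(K2). The image of $\delta$ surjects onto $L_\mu$, and $TL_\mu\neq0$ because
$(x-1,x)$ is a cup of $\mu$. Thus $T\delta$ is a nonzero map between isomorphic
Kac modules, so it is an isomorphism. By exactness, $T$ kills the kernel and
the cokernel of $\delta$, whereas $TL_\tau\neq0$.
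\end{proof}

\subsection{Proof of the intersection formula}
Let $\lambda\in\Z^n$ be a partition and put $w=w^{(n)}(\lambda)$. We write a
set of cups of $\lambda$ as $J=(I,A)$, where $I$ consists of its inner cups,
and its outer cups have left ends $-a$ for $a\in A$. Then
\[
s:=s(\lambda^J)=n-|A|,\qquad f(\lambda^J)=f(A).
\]
The outer cup with left end $-a$ has length $2a-1+2w_a$. The factor $L_\lambda$
of $K_{\lambda^J}$ therefore starts in exterior degree
\begin{equation}\label{eq:start}
\begin{aligned}
\deg E_\lambda-\deg E_{\lambda^J}
&=\|I\|+\sum_{a\in A}(2a-1+2w_a+m-n)\\
&=\|I\|+2w_A+2f(A)+N-d_s.
\end{aligned}
\end{equation}
By \eqref{eq:bidegree} and \eqref{eq:PR}, its bidegree in $\CC(\IC_s[-d_s])$ is
\begin{equation}\label{eq:ICbidegree}
(p,q)=\big(f(A)+\|I\|+2w_A,\ f(A)\big).
\end{equation}

\begin{prop}\label{prop:IC}
Let $0\leq s\leq n$. Every composition factor of the cohomology of
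$\CC(\IC_s[-d_s])$ is of the form $L_\lambda$ with $\lambda$ a partition. It
occurs once for each set of cups $(I,A)$ of $\lambda$ with $|A|=n-s$, in
bidegree \eqref{eq:ICbidegree}.
\end{prop}

\begin{proof}
Fix a dominant weight $\tau$ and apply the exact functor $\Hom_\g(P_\tau,-)$.
By (K1) we get a finite complex of vector spaces, with one basis vector for
each weight $\tau^J$ such that $s(\tau^J)=s$.

Suppose that $\tau$ is a partition. The set $J$ consists of the cups whose
right end is not a mark of $\tau^J$. So $J$ is determined by the nonnegative
marks of $\tau^J$. The differential does not change these marks, and hence is
zero.

Suppose that $\tau$ is not a partition. Its smallest mark $x$ is negative, and
$\kappa=(x-1,x)$ is a cup of $\tau$. Each $\tau^J$ has exactly one mark in
$\{x-1,x\}$. Filter the complex by the sum of the other marks. The associated
graded complex is a direct sum of two-term complexes, induced by the maps
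$K_{\tau^J}\to K_{\tau^{J\cup\{\kappa\}}}$ with $\kappa\notin J$. Each of them
is exact by Lemma~\ref{lem:adjacent}.
\end{proof}

Formula \eqref{eq:mainIC} follows from Proposition~\ref{prop:IC} and
\eqref{eq:Saito}. The sum over $I$ gives $R_\lambda$, and the sum over $A$
gives $\Phi_{n-k}(w^{(n)}(\lambda))$.

\section{The Du Bois complex}\label{sec:DB}

We now prove \eqref{eq:mainDB}. We fix $k$ and let the size of the matrices
vary, with the convention that $Z_k=X$ if $n\leq k$.

\subsection{Reduction to partitions of full length}
Let $\PP_0\subseteq\PP$ be the full subcategory of finite-dimensional objects
on which the action of $B$ extends to $G$. Recall that
$\Ext^i_B(E,E')=\Ext^i_G(E,E')$ for rational $G$-modules $E$, $E'$ and all $i$
\cite[II.4.7]{Jantzen}. Thus $\PP_0$ is closed under kernels, cokernels and
extensions in $\PP$. Since $\g_0$ and $\p$ generate $\g$, the $L_\tau$ are
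simple and pairwise non-isomorphic in $\PP_0$. From now on, composition factors
are taken in $\PP_0$.

Let $m=n$. The functor $\CC_\gamma$ is exact on admissible modules. By
Lemmas~\ref{lem:factors}, \ref{lem:cousin} and \ref{lem:action}, the complex
$\CC_\gamma(\GC^\bullet)$ is a finite successive extension, in the derived
category of $\PP$, of shifts of complexes $\CC_\gamma(\IC_s(-t))$. By
Proposition~\ref{prop:IC}, its cohomology objects lie in $\PP_0$ and have only
composition factors $L_\lambda$ with $\lambda$ a partition. Each $L_\lambda$
occurs finitely often in total. Hence
\begin{equation}\label{eq:expansion}
\sum_{p,q}\big[\HH^q(\DB^p_{Z_k})\big]u^pv^q
=\sum_{\ell(\lambda)\leq n}M^{(n)}_\lambda(u,v)\,[L_\lambda]_u,
\end{equation}
where the Laurent polynomial $M^{(n)}_\lambda$ counts the factors $L_\lambda$
by bidegree. The coefficients in such an expansion are unique, because the part
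of lowest degree of $[L_\lambda]_u$ is
$[\bS_\lambda V_1\otimes\bS_\lambda V_2]$. If $n\leq k$, then the case $s=n$ of
Proposition~\ref{prop:IC} gives
\begin{equation}\label{eq:smooth}
M^{(n)}_\lambda=R_\lambda .
\end{equation}

\begin{lemma}\label{lem:stable}
The polynomial $M_\lambda=M^{(n)}_\lambda$ is independent of
$n\geq\ell(\lambda)$. With these coefficients, \eqref{eq:expansion} holds for
all $m\geq n$.
\end{lemma}

\begin{proof}
Write $V_i=V_i'\oplus V_i''$ with $\dim V_1'\geq\dim V_2'=n'$, and let $\C^*$
act by scaling $V_1''$ and $V_2''$. Let $Z_k'$ be the determinantal variety for
$(V_1',V_2')$. By uniqueness of the coefficients, it suffices to show that
taking $\C^*$-invariants has the following two properties. It sends
$\HH^q(\DB^p_{Z_k})$ to $\HH^q(\DB^p_{Z_k'})$. It sends $[L_\lambda]_u$ to the
corresponding character for $(V_1',V_2')$ if $\ell(\lambda)\leq n'$, and to
zero otherwise.

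The scaling maps $\rho_z:Z_k\to Z_k$ extend to a morphism
$\mathbb A^1\times Z_k\to Z_k$, and $\rho_0$ is a retraction onto $Z_k'$. The
Du Bois complex is functorial, and
\[
\DB^p_{\mathbb A^1\times Z_k}\cong
\big(\mathscr O_{\mathbb A^1}\boxtimes\DB^p_{Z_k}\big)\oplus
\big(\Omega^1_{\mathbb A^1}\boxtimes\DB^{p-1}_{Z_k}\big).
\]
Hence, for $\omega\in\HH^q(\DB^p_{Z_k})$, the class $\rho_z^*\omega$ depends
polynomially on $z\in\C$. It follows that $\rho_0^*$ is the projection onto the
invariants. Since $\rho_0$ is a retraction, the image of $\rho_0^*$ is
isomorphic to $\HH^q(\DB^p_{Z_k'})$.

The second property clearly holds with $[K_\lambda]_u$ in place of
$[L_\lambda]_u$. Inverting \eqref{eq:triangular} expresses $[L_\lambda]_u$ in
terms of the $[K_\mu]_u$ with $\mu\supseteq\lambda$. So $[L_\lambda]_u$ is sent
to zero if $\ell(\lambda)>n'$. For a set $I$ of inner cups, the partition
$\lambda^I$ does not depend on $n$. Thus the images of the remaining
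$[L_\lambda]_u$ satisfy the relations \eqref{eq:triangular} for $(V_1',V_2')$,
which determine them.
\end{proof}

By Lemma~\ref{lem:stable} and \eqref{eq:smooth}, formula \eqref{eq:mainDB}
reduces to the following statement.

\begin{prop}\label{prop:full}
If $m=n=\ell(\lambda)=k+c$ with $c\geq1$, then
$M^{(n)}_\lambda=R_\lambda Q_{\lambda,k}$.
\end{prop}

\subsection{Extensions of Kac modules}
We assume $m=n$ for the rest of this section. For dominant weights,
$\mu'\subseteq\mu$ means that $\mu'_i\leq\mu_i$ for all $i$.

\begin{lemma}\label{lem:ext}
If $\mu'\not\subseteq\mu$, then $\Ext^i_{\PP}(K_\mu,K_{\mu'})=0$ for all $i$.
\end{lemma}

\begin{proof}
For a rational $B$-module $E$, let $\eta$ act by zero and put
$K_\p(E)=U(\p)\otimes_{U(\bb\oplus\C\eta)}E$. By the PBW theorem,
$K_\p(E_\mu)\cong K_\mu$ in $\PP$. Since $\eta^2=0$, there is an exact sequence
\[
0\longrightarrow K_\p(\C\eta\otimes E)\longrightarrow U(\p)\otimes_{U(\bb)}E
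\longrightarrow K_\p(E)\longrightarrow0.
\]
Splicing these sequences gives a left resolution of $K_\mu$ by the modules
induced from the $B$-modules $(\C\eta)^{\otimes j}\otimes E_\mu$, for $j\geq0$.
Induction is exact and left adjoint to restriction. So it suffices to prove
that the groups
\[
\Ext^i_B\big((\C\eta)^{\otimes j}\otimes E_\mu,K_{\mu'}\big)\cong
\Hom_G\big(E_\mu,\ K_{\mu'}\otimes R^i\operatorname{Ind}^G_B(\C\eta)^{\otimes-j}\big)
\]
vanish. As $\C\eta$ is the $B$-stable line in $W^*$, the Borel--Weil--Bott
theorem shows that the last tensor factor is
$\operatorname{Sym}^jV_1\otimes\operatorname{Sym}^jV_2$ for $i=0$, and is zero
for $i>0$. The target is therefore the tensor product of $E_{\mu'}$ with a
polynomial representation. By Pieri's rule, it can contain $E_\mu$ only if
$\mu'\subseteq\mu$.
\end{proof}

\begin{lemma}\label{lem:nocancel}
Let $C\in D^b(\PP)$ be a successive extension of objects $K_{\mu^i}[-q_i]$,
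for $1\leq i\leq b$. Suppose that there are no indices $i,j$ such that
$q_j=q_i+1$, $\mu^j\subseteq\mu^i$, and $L_\lambda$ occurs in both $K_{\mu^i}$
and $K_{\mu^j}$. Then
\[
[H^q(C):L_\lambda]=\sum_{q_i=q}[K_{\mu^i}:L_\lambda]\qquad\text{for all }q.
\]
\end{lemma}

\begin{proof}
We use induction on $b$, and list the pieces from subobject to quotient. Put
$\mu=\mu^b$, and consider the triangle
\[
C'\longrightarrow C\longrightarrow K_\mu[-q_b]\xrightarrow{\ \partial\ }C'[1],
\]
where $C'$ is built from the first $b-1$ pieces. Call a piece of $C'$ small if
its weight is contained in $\mu$. By Lemma~\ref{lem:ext}, there are no nonzero
morphisms, in any degree, from $K_\mu$ or from a small piece to a piece that is
not small. So if a small piece directly follows one that is not small, their
extension splits, and the octahedral axiom allows us to interchange them
\cite[1.3.10]{BBD}. Repeating this, we get a triangle $C_1\to C'\to C_2$, with
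$C_1$ built from the small pieces and $C_2$ from the others. The morphism
$\partial$ then factors through $C_1[1]$.

The connecting map $K_\mu\to H^{q_b+1}(C')$ thus factors through
$H^{q_b+1}(C_1)$. By hypothesis, $L_\lambda$ does not occur in both $K_\mu$ and
$H^{q_b+1}(C_1)$, so it does not occur in the image of this map. The lemma
follows from the long exact sequence.
\end{proof}

\subsection{Completion of the proof}
The hypothesis of Lemma~\ref{lem:nocancel} will follow from an inequality for
cups. This is the step that requires $\lambda$ to have full length.

\begin{lemma}\label{lem:monotone}
Let $\ell(\lambda)=n$ and $w=w(\lambda)$. For a set of cups $J=(I,A)$ of
$\lambda$, put
\[
\Delta(J)=\|I\|+\sum_{a\in A}(2w_a-1).
\]
If $\lambda^{J'}\subseteq\lambda^J$, then $\Delta(J')\geq\Delta(J)$.
\end{lemma}

\begin{proof}
Say that a cup $(x,y)$ covers an integer $z$ if $x\leq z<y$. Let $N_J(z)$ be
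the number of cups in $J$ that cover $z$. It equals the number of marks of
$\lambda$ greater than $z$, minus the number of marks of $\lambda^J$ greater
than $z$. The hypothesis therefore gives $N_{J'}(z)\geq N_J(z)$ for all $z$.

Let $\Gamma_0$ be the set of ends of inner cups. An inner cup $\kappa$ covers
exactly $|\kappa|$ elements of $\Gamma_0$, and the outer cup with left end $-a$
covers exactly $2w_a$. If there are no outer cups, put $\Gamma=\Gamma_0$.
Otherwise, let $(-1,y)$ be the innermost outer cup. Since $\ell(\lambda)=n$, we
have $w_1\geq1$, and so $y-1\in\Gamma_0$. This element is covered by every
outer cup and by no inner cup. Put $\Gamma=\Gamma_0\setminus\{y-1\}$. In both
cases $\Delta(J)=\sum_{z\in\Gamma}N_J(z)$ for every $J$, which proves the
lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:full}]
Consider a factor $\IC_{k-r}(-t)[-d_{k-r}-2t-r]$ from Lemma~\ref{lem:factors},
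and apply $\CC$. The terms of the resulting complex that contain $L_\lambda$
are the $K_{\lambda^J}$ with $J=(I,A)$ and $|A|=c+r$. By
\eqref{eq:ICbidegree}, this copy of $L_\lambda$ has bidegree
\begin{equation}\label{eq:DBbidegree}
(p,q)=\big(f(A)+\|I\|+2w_A+t,\ f(A)+t+r\big).
\end{equation}
Summing $u^pv^q$ over all these copies, with the multiplicities in
Lemma~\ref{lem:factors}, gives $R_\lambda Q_{\lambda,k}$. The condition
$r\leq k$ is automatic here, since $|A|\leq n$. It remains to show that every
copy survives in the cohomology of $\CC(\GC^\bullet)$.

Fix $\gamma$. Let $C$ be the quotient of $\CC_\gamma(\GC^\bullet)$ obtained by
keeping only the Hodge levels $l\leq l_0$. By \eqref{eq:bidegree}, this does
not change the cohomology in degrees less than $l_0-N$. We take $l_0$
arbitrarily large, so that in particular all the copies of $L_\lambda$ above
are kept. This truncation of $\CC_\gamma$ is again exact on admissible modules.
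Hence $C$ is a successive extension of finitely many shifted Kac modules,
namely the terms of the truncated complexes attached to the factors in
Lemma~\ref{lem:factors}.

Suppose that two of these pieces, $K_{\lambda^J}[-q]$ and
$K_{\lambda^{J'}}[-q-1]$, satisfy $\lambda^{J'}\subseteq\lambda^J$. Both copies
of $L_\lambda$ have $p=|\lambda|-\gamma$. Since $r=|A|-c$, equation
\eqref{eq:DBbidegree} gives
\[
p-q=c+\Delta(J),\qquad p-q-1=c+\Delta(J').
\]
Thus $\Delta(J')<\Delta(J)$, contrary to Lemma~\ref{lem:monotone}. So
Lemma~\ref{lem:nocancel} applies to $C$, and every copy of $L_\lambda$
survives.
\end{proof}

This completes the proof of Theorem~\ref{thm:formula}.

\section{The cohomology tables}\label{sec:tables}

To deduce Theorem~\ref{thm:table}, we need to know in which exterior degrees
$L_\lambda$ is nonzero.

\begin{lemma}\label{lem:top}
Let $\lambda$ be a partition with $\ell(\lambda)\leq n$ and with $\sigma$ inner
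cups. Let $|w|$ be the sum of the entries of $w(\lambda)$. Then
$[L_\lambda]_uR_\lambda(u)$ is a polynomial in $u$ of degree $d_\sigma-2|w|$.
If all inner cups have length one, then every power of $u$ up to this degree
has a nonzero coefficient.
\end{lemma}

\begin{proof}
Let $J$ be the set of all cups of $\lambda\in\Z^n$. By (K3), the module
$P_\lambda$ is free over $\bigwedge W$, and its part of lowest degree is
$E_{\lambda^J}$. This part is killed by $W^*$, so it generates a submodule
isomorphic to $K_{\lambda^J}$. Hence the socle of $K_{\lambda^J}$ is
$L_\lambda$. Every nonzero submodule of a Kac module meets the top exterior
degree $N$. Since $L_\lambda$ is generated by $L^0_\lambda$ over $\bigwedge W$,
it follows that $L^j_\lambda\neq0$ exactly for
\[
0\leq j\leq N-(\deg E_\lambda-\deg E_{\lambda^J})
=d_\sigma-2|w|-\deg R_\lambda .
\]
The equality is \eqref{eq:start} with $A=\{1,\ldots,n-\sigma\}$. If all inner
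cups have length one, then $R_\lambda=(1+u)^\sigma$, and the last assertion
follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:table}]
As $A$ runs over the subsets of size $b$ of $\{1,\ldots,h\}$, the number $f(A)$
takes exactly the integer values from $0$ to $b(h-b)$.

(1) If $\lambda$ has $\sigma$ inner cups, then $w^{(n)}(\lambda)$ has
$n-\sigma$ entries. So $\lambda$ contributes to \eqref{eq:mainIC} only if
$\sigma\leq k$. By Lemma~\ref{lem:top}, its contributions satisfy
\[
0\leq q\leq(n-k)(k-\sigma),\qquad 0\leq p-q\leq d_\sigma .
\]
The staircase $(\sigma,\sigma-1,\ldots,1)$ has $\sigma$ inner cups, all of
length one, and $w^{(n)}=0$. It therefore contributes to every such pair
$(p,q)$. Since $d_\sigma$ increases with $\sigma$, we obtain (1) by taking the
largest $\sigma$ allowed by $q$.

(2) For $q\geq1$, only partitions with $\ell(\lambda)=k+c$ and
$1\leq c\leq n-k$ contribute to \eqref{eq:mainDB}. Such a partition has
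$\sigma\geq1$ inner cups. Put $e=k-\sigma\leq k-1$, so that $w(\lambda)$ has
$h=c+e$ entries. The summand of \eqref{eq:Q} indexed by $r$ is nonzero exactly
for $r\leq e$. The exponents of $v$ in this summand fill the interval from
$r+\binom{r+1}{2}=\binom{r+2}{2}-1$ to
\[
r+\binom{r+1}{2}+r(c-1)+(c+r)(e-r)=(c+r)e-\binom r2 .
\]
By Lemma~\ref{lem:top}, the contributions of a set $A$ of size $c+r$ satisfy
\[
2w_A-r\leq p-q\leq d_{k-e}-2(|w|-w_A)-r.
\]
Since all $w_a\geq1$, this implies $2c+r\leq p-q\leq d_{k-e}-2e+r$.

Conversely, given $c$ and $e$, put $\sigma=k-e$ and $h=c+e$. Take the partition
with $k+c$ nonzero parts whose marks are $1,2,\ldots,h+1$, together with
$h+1+2i$ for $1\leq i\leq\sigma-1$. It has $\sigma$ inner cups, all of length
one, and $w(\lambda)=(1^h)$. By Lemma~\ref{lem:top}, it contributes to every
pair $(p,q)$ in the stated ranges.
\end{proof}

\begin{example}
Let $m=n=4$ and $k=2$, so that $d_2=12$ and $d_1=7$. For $q\geq1$, the nonzero
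entries of the two tables are as follows.
\begin{center}
\begin{tabular}{ccc}
\hline
$q$ & $\HH^q(\DB^p_{Z_2})\neq0$ & $\HH^q(I\DB^p_{Z_2})\neq0$\\
\hline
$1$ & $3\leq p\leq6$ & $1\leq p\leq8$\\
$2$ & $5\leq p\leq8$ & $2\leq p\leq9$\\
$3$ & $8\leq p\leq9$ & $p=3$\\
$4$ & none & $p=4$\\
\hline
\end{tabular}
\end{center}
\smallskip
The higher cohomology of the Du Bois complexes comes entirely from
$\lambda=(1,1,1)$ and $\lambda=(1,1,1,1)$.
\hfill$\diamond$
\end{example}

\end{document}
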